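\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\BB}{{\cal B}}
\newcommand{\BP}{{\mathbb P}}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BE}{{\mathbb E}}
\newcommand{\pl}{\partial}
\newcommand{\vr}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\qed}{\hfill\rule{1.1ex}{1.1ex}\medbreak}
\newcommand{\pf}[1]{\medskip\noindent{\it #1:\/} }
\newcommand{\remark}{\medskip\noindent\underline{\it Remark:\/} }
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\title{PDE's of minimal order for the Gaussian ensemble with external source, and the Pearcey process with inliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\bigbreak

Adding a fixed matrix to a GUE matrix produces the Gaussian ensemble with external source. Br\'ezin and Hikami \cite{BH} found that the closing of a gap in its spectrum is described by the Pearcey kernel. The eigenvalues can be viewed as non-intersecting Brownian bridges \cite{ABK}, which converge near the cusp to the Pearcey process \cite{TW}.

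Let the Hermitian matrix $A$ have distinct eigenvalues $a_1,\dots,a_p$, with multiplicities $k_1,\dots,k_p$ and $n=\sum k_j$. Let $E$ be a finite union of intervals, with finite endpoints $b_1<\dots<b_R$, $R\ge1$. Set
$$
\BP_n(a;E)=\frac1{Z_n}\int_{{\rm spec}\,H\subset E}e^{-\Tr(\frac12H^2-AH)}dH,\qquad f=\log\BP_n ,
$$
$$
\pl_j=\frac{\pl}{\pl a_j},\qquad \BB_m=\sum_\nu b_\nu^{m+1}\frac{\pl}{\pl b_\nu},\qquad {\cal D}=\sum_ja_j\pl_j-\BB_0 ,
$$
and write $\{u,v\}_X=vXu-uXv$. Translation invariance gives
\begin{equation}\label{transl}
\BB_{-1}f=-\sum_j\pl_jf .
\end{equation}

For the eigenvalues $\pm a$, Adler and van Moerbeke \cite{AvM} obtained a PDE of order four for $f$, written with $\pl/\pl a$, $\BB_{-1}$ and $\BB_0$. Adler, Del\'epine, van Moerbeke and Vanhaecke \cite{ADMV} extended it to $p$ eigenvalues and to several times. Their equation is a determinant of size $p+1$ and has order $p+2$.

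The {\bf first question} we address is: {\em what is the lowest order of a PDE for $f$?} It turns out that the order need not grow with $p$.

\begin{theorem}\label{T1}
Set
$$
\rho_j=k_j-\BB_{-1}\pl_jf,\quad J_j=\pl_j{\cal D}f+2k_ja_j,\quad G_{ij}=\pl_i\pl_jf+\frac{k_ik_j}{(a_i-a_j)^2}.
$$
For all $p\ge2$, all multiplicities and all $i\ne j$, the function $f$ satisfies the \underline{third-order} PDE
\begin{equation}\label{pair}
\Bigl(\rho_i\{J_j,\rho_j\}_{\pl_i}+\rho_j\{J_i,\rho_i\}_{\pl_j}\Bigr)^2
=\Bigl((\pl_i\rho_j)^2+4\rho_i\rho_jG_{ij}\Bigr)\{\rho_i,\rho_j\}_{\BB_{-1}}^2 .
\end{equation}
\end{theorem}

\remark To specialize to $a_{1,2}=\pm a$, first write $J_j=({\cal D}+1)\pl_jf+2k_ja_j$ and $\pl_1J_2=\pl_2J_1=({\cal D}+2)\pl_1\pl_2f$. Then put $\pl_{1,2}=\frac12(\pm\pl_a-\BB_{-1})$ and ${\cal D}=a\pl_a-\BB_0$. The functions $F^\pm$ of \cite{AvM} are $-4\rho_{1,2}$.
\medbreak

By (\ref{transl}), any PDE written with $\pl_j,\BB_{-1},\BB_0$ is a relation between the derivatives $\pl^I\BB_0^{l}f$, of order $|I|+l$. Its coefficients may depend on $a$ and $k$ in any way, but not on $E$. Among such polynomial equations, (\ref{pair}) is optimal.

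\begin{theorem}\label{T2}
Fix $a$ and $k$, and view the $\pl^I\BB_0^lf$, including $f$, as functions of $E$, which ranges over all finite unions of compact intervals.

{\rm(i)} Those of order $\le2$ are algebraically independent if and only if $A$ has a multiple eigenvalue. In that case there is no PDE of order $\le2$.

{\rm(ii)} If all $k_j\ge3$, the transcendence degree of those of order $\le3$ is their number minus $\binom p2+\binom p3$. For $p=2$, every relation between them is a multiple of (\ref{pair}), which is irreducible of degree seven.
\end{theorem}

One may also differentiate in each endpoint separately, and let the equation depend on $R$. For $A=0$, this leads to second-order equations for $\BB_{-1}f$, thus of order three in $f$; see \cite{CL}. In this wider class the minimal order is two. Call a PDE {\em non-trivial} if it does not follow from (\ref{transl}).

\begin{theorem}\label{T3}
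Let $(p,R)\neq(1,1)$, and consider polynomial PDE's with coefficients rational in $a,b$. The function $f$ satisfies a non-trivial one of \underline{order two}, whose degree is bounded in terms of $p$ and $R$ only. It satisfies no non-trivial one of order one. For the largest eigenvalue, $E=(-\infty,b]$, and for any $i\ne j$, one has the quartic equation
\begin{equation}\label{second}
\sigma\Omega^2+\Omega L_iL_j+\rho_i\sigma_iL_j^2+\rho_j\sigma_jL_i^2=4\sigma\rho_i\rho_j\sigma_i\sigma_j ,
\end{equation}
where $\sigma=-\pl_b^2f$, $\sigma_j=\pl_b\pl_jf$, $L_j=J_j-2a_j\rho_j$ and
$$\Omega=\rho_i\rho_j+\sigma_i\sigma_j-(a_i-a_j)^2G_{ij}.$$
\end{theorem}

For $R\ge2$ we obtain the second-order equation by elimination from the explicit algebraic system (\ref{sys}); we have no closed formula for it.

\bigbreak
The {\bf second question} is about several starting points. Take $n$ non-intersecting standard Brownian bridges on $[0,1]$, of which $m_h$ start at $x_h$ ($1\le h\le q$) and $k_j$ end at $y_j$ ($1\le j\le p$). Let $\BP$ be the probability that all of them lie in $E_\ell$ at time $t_\ell$, for $0<t_1<\dots<t_d<1$. For $d=1$, Adler, van Moerbeke and Vanderstichelen \cite{AMV} proved that $\log\BP$ satisfies some PDE. Their bound on its order depends on $p+q$ (it is eight for $p+q=6$), and they left its explicit form open. Set
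$$
F=\log\BP+\log\Bigl|\det\Bigl(\pl_x^m\pl_y^l\,e^{-(x-y)^2/2}\big|_{(x_h,y_j)}\Bigr)_{(h,m),(j,l)}\Bigr| ,
$$
with $0\le m<m_h$ and $0\le l<k_j$. For a family of variables $v$, write $\pl_v=\sum\pl/\pl v_i$ and $\vr_v=\sum v_i\,\pl/\pl v_i$. The symbol $\BE$ stands for the endpoints of all the $E_\ell$.

\begin{theorem}\label{T4}
{\rm(i)} Label any four of the variables $x_h,y_j$ by $1,2,3,4$, and denote derivatives by subscripts. For $\{\al,\beta,\gamma,\delta\}=\{1,2,3,4\}$, set $S_\delta=F_{\al\beta\gamma}$ and $\Delta_\delta=S_\delta^2+4F_{\al\beta}F_{\beta\gamma}F_{\gamma\al}$. Then $F$ satisfies the third-order PDE
\begin{equation}\label{four}
\Bigl(\prod_\delta S_\delta+2\sum_\delta S_\delta^2\prod_{\al\ne\delta}F_{\al\delta}+16\prod_{\al<\beta}F_{\al\beta}\Bigr)^2=\prod_\delta\Delta_\delta .
\end{equation}

{\rm(ii)} Let $q=1$, $x_1=0$, and set
$${\cal X}=-\pl_\BE-\pl_y,\qquad {\cal S}=2\sum_\ell(1-t_\ell)\frac{\pl}{\pl t_\ell}-\vr_\BE-\vr_y .$$
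Then (\ref{pair}) holds with $\pl_j=\pl/\pl y_j$, $\rho_j={\cal X}\pl_jF$, $J_j=\pl_j{\cal S}F$, $G_{ij}=\pl_i\pl_jF$, and ${\cal X}$ in place of $\BB_{-1}$.

{\rm(iii)} Let $d=1$, all $m_h\ge p$, all $k_j\ge q$, $n\ge p+q$, and let $x,y$ be generic. Then the derivatives of $F$ of order $\le2$, formed with $\vr_\BE$, the $\pl/\pl y_j$ and the $\pl/\pl x_h$ with $h<q$, are algebraically independent functions of $E_1$.
\end{theorem}

With time reversal, (i) and (ii) give an explicit third-order PDE for all $p+q\ge3$, all multiplicities and any number of times. The normalization $\sum x_h=\sum y_j=0$ of \cite{AMV} is reached by means of the identities $\pl_x\BP=-\sum(1-t_\ell)\pl_{E_\ell}\BP$ and $\pl_y\BP=-\sum t_\ell\pl_{E_\ell}\BP$. We do not prove minimality of the order for $d\ge2$.

\bigbreak
The {\bf third question} is about the Pearcey process with inliers \cite{ADMV}. Given $t_1<\dots<t_d$, real numbers $u_\ell$ and integers $n_\ell\ge0$, its kernel is
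\begin{align}
K_{ij}(X,Y)={}&-\frac1{4\pi^2}\int_\Gamma dV\int_{i\BR}\frac{dU}{U-V}\,
\frac{e^{-U^4/4+t_jU^2/2-UY}}{e^{-V^4/4+t_iV^2/2-VX}}\prod_\ell\Bigl(\frac{U+u_\ell}{V+u_\ell}\Bigr)^{n_\ell}\nonumber\\
&-{\bf 1}_{i<j}\,{\sf p}_{t_j-t_i}(Y-X),\label{kernel}
\end{align}
where ${\sf p}_t(z)=(2\pi t)^{-1/2}e^{-z^2/2t}$. The two branches of $\Gamma$ run from $\pm\infty e^{i\pi/4}$ to $\pm\infty e^{-i\pi/4}$; they avoid the imaginary axis and the poles $-u_\ell$. Let $Q=\log\det(I-K)$ on $\bigoplus L^2(E_i)$, where the $E_i$ are finite unions of compact intervals. The following is Conjecture 1.5 of \cite{ADMV}.

\begin{theorem}\label{T5}
For any number of times and of inliers, with $\tilde\pl_\BE=\sum t_i\pl_{E_i}$,
\begin{align*}
8\pl_t^3Q+(\vr_\BE-\vr_u+2\vr_t-2)\pl_\BE^2Q&+4(\pl_u-\tilde\pl_\BE)\pl_\BE\pl_tQ\\
&+4\{\pl_\BE\pl_tQ,\pl_\BE^2Q\}_{\pl_\BE}=0 .
\end{align*}
\end{theorem}

The equation without inliers is due to Adler, Orantin and van Moerbeke \cite{AOM}; it sharpens the Pearcey PDE of \cite{AvM}. Adler, Cafasso and van Moerbeke \cite{ACM} proved the case of one time and a single $u_\ell$, and listed the multi-time case as an open problem. We use the same combination of KP equations as they do (section 6). For other Fredholm determinants solving KP, including matrix ones, see Quastel and Remenik \cite{QR}.

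The remaining results start from a moment determinant (section 1), known to be a multi-component KP $\tau$-function \cite{AMVh}. We need only its lowest flows, which form the classical Darboux system, and one heat flow (section 2). Xue, Ferapontov and Pavlov \cite{XFP} observed that the potential of the Darboux system satisfies a third-order PDE for each quadruple of variables; what is new in (\ref{four}) is its application to this probability. The third-order equations are proved in section 3 and their optimality in section 4. Section 5 proves Theorem \ref{T3}, using a system of the kind studied by Boalch \cite{Bo}.

\section{An integrable deformation of the moment determinant}

Given a smooth function $g(x,y)$, set
$$
M=\bigl(\pl_x^m\pl_y^lg(x_h,y_j)\bigr)_{(h,m),(j,l)},\qquad \tau=\det M,\qquad F=\log|\tau| ,
$$
with $0\le m<m_h$ and $0\le l<k_j$. We use two choices of $g$.

\medskip\noindent{\bf The external source.} Take $y_j=a_j$ and
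\begin{equation}\label{gI}
g(x,y)=\int_Ee^{-z^2/2+sz^2+(x+y)z}dz,\qquad\mbox{so that }\ \pl_sg=\pl_x^2g .
\end{equation}
For $q=1$ and $x=s=0$, the Harish-Chandra and Andr\'eief formulas give $\BP_n=\tau(E)/\tau(\BR)$; see \cite{AvM,ADMV}. For $E=\BR$, $s=0$ one has $g=\sqrt{2\pi}\,e^{x^2/2}e^{xy}e^{y^2/2}$, and Leibniz's rule reduces $\tau(\BR)$ to a confluent Vandermonde determinant. Hence, at $x=s=0$,
\begin{equation}\label{Ff}
F=f+\frac12\sum_jk_ja_j^2+\sum_{i<j}k_ik_j\log|a_i-a_j|+{\rm const}.
\end{equation}
For any $q$, the function $g$ depends on $x,y$ only through $x+y$, and $s$ can be removed by rescaling $z$. Thus, with $\lambda=\sqrt{1-2s}$ and a constant $\kappa$,
\begin{align}
\sum_h\pl_{x_h}F&=\sum_j\pl_jF,\label{sym1}\\
F(x,a,s;E)&=F(x/\lambda,a/\lambda,0;\lambda E)-\kappa\log\lambda .\label{sym2}
\end{align}
In particular $\pl_sF={\cal D}F+\kappa$ at $x=s=0$.

\medskip\noindent{\bf The Brownian bridges.} Take
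\begin{equation}\label{gII}
g(x,y)=\int_{E_1\times\dots\times E_d}{\sf p}_{t_1-t_0}(z_1-x)\,{\sf p}_{t_2-t_1}(z_2-z_1)\cdots{\sf p}_{t_{d+1}-t_d}(y-z_d)\,dz .
\end{equation}
Let $t_0=0$ and $t_{d+1}=1$. The Karlin--McGregor and Andr\'eief formulas give $\BP=\tau(E_1,\dots,E_d)/\tau(\BR,\dots,\BR)$ for distinct starting and ending points, and then in general by confluence. So $F$ is the function of Theorem \ref{T4}, up to a constant. With $s=-t_0/2$ we again have $\pl_sg=\pl_x^2g$.

\section{Integrable deformations and the Darboux system}

Call {\em nodes} the variables $x_h$ and $y_j$. In the case (\ref{gI}) the $b_\nu$ are nodes too, and
$$
\pl_{b_\nu}g=\phi_\nu(x)\psi_\nu(y),\qquad \phi_\nu=\pm e^{-b_\nu^2/2+sb_\nu^2+xb_\nu},\qquad\psi_\nu=e^{yb_\nu}.
$$
Attach to each node $\al$ a column $c_\al$ and a row $r_\al$:
\begin{itemize}
\item $c_{x_h}$ is the unit column at position $(h,m_h-1)$, and $r_{x_h}$ has entries $\pl_x^{m_h}\pl_y^lg(x_h,y_j)$;
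\item $r_{y_j}$ is the unit row at position $(j,k_j-1)$, and $c_{y_j}$ has entries $\pl_x^m\pl_y^{k_j}g(x_h,y_j)$;
\item $c_{b_\nu}$ has entries $\phi_\nu^{(m)}(x_h)$, and $r_{b_\nu}$ has entries $\psi_\nu^{(l)}(y_j)$.
\end{itemize}
Put
$$\omega_{x_hy_j}=\pl_x^{m_h}\pl_y^{k_j}g(x_h,y_j),\quad \omega_{x_hb_\nu}=\phi_\nu^{(m_h)}(x_h),\quad \omega_{b_\nu y_j}=\psi_\nu^{(k_j)}(y_j),$$
and let all other $\omega_{\al\beta}$ be zero. Define
\begin{equation}\label{B}
B_{\al\beta}=r_\al M^{-1}c_\beta-\omega_{\al\beta}=-\frac1\tau\det\begin{pmatrix}M&c_\beta\\ r_\al&\omega_{\al\beta}\end{pmatrix}.
\end{equation}
When $q=1$, we label the node $x=x_1$ by $0$ and write ${}'=\pl_x$.

\begin{proposition}
One has $F_\al=B_{\al\al}$ and
\begin{equation}\label{Dar}
\pl_\gamma B_{\al\beta}=-B_{\al\gamma}B_{\gamma\beta}\qquad(\gamma\ne\al,\beta).
\end{equation}
If $q=1$, then also
\begin{equation}\label{heat}
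\pl_sB_{\al\beta}=B_{\al0}'B_{0\beta}-B_{\al0}B_{0\beta}'\qquad(\al,\beta\neq0).
\end{equation}
In both formulas $\al=\beta$ is allowed.
\end{proposition}

\pf{Proof} Let $\Lambda_h$ be the nilpotent shift of the $h$th block of rows, and $\hat\Lambda_j$ that of the $j$th block of columns. Then
$$
\pl_{x_h}M=\Lambda_hM+c_{x_h}r_{x_h},\quad \pl_{y_j}M=M\hat\Lambda_j+c_{y_j}r_{y_j},\quad \pl_{b_\nu}M=c_{b_\nu}r_{b_\nu}.
$$
Replace $M,c_\al,r_\al$ by ${\sf L}M{\sf R},{\sf L}c_\al,r_\al{\sf R}$, where ${\sf L}=e^{-\sum x_h\Lambda_h}$ and ${\sf R}=e^{-\sum y_j\hat\Lambda_j}$. This changes neither $\tau$ nor $B$, and it removes the shifts. For $\gamma\ne\al,\beta$, the definitions now give
$$
\pl_\gamma M=c_\gamma r_\gamma,\quad \pl_\gamma r_\al=\omega_{\al\gamma}r_\gamma,\quad \pl_\gamma c_\beta=c_\gamma\omega_{\gamma\beta},\quad\pl_\gamma\omega_{\al\beta}=\omega_{\al\gamma}\omega_{\gamma\beta}.
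$$
Hence $F_\gamma=r_\gamma M^{-1}c_\gamma$, and differentiating (\ref{B}) gives (\ref{Dar}).

For $q=1$, use ${\sf L}=e^{-x\Lambda-s\Lambda^2}$ instead. If $w_s=w_{xx}$, the column ${\bf w}={\sf L}(w,\dots,w^{(n-1)})^\top$ satisfies
$${\bf w}'=c_0w^{(n)},\qquad\pl_s{\bf w}=c_0w^{(n+1)}-c_0'w^{(n)},$$
because $c_0'=-\Lambda c_0$. Apply this to $c_\beta$ and to the columns of $M$:
$$
\pl_sM=c_0r_0'-c_0'r_0,\qquad\pl_sc_\beta=c_0\omega_{0\beta}'-c_0'\omega_{0\beta}.
$$
Since $r_\al$ and $\omega_{\al\beta}$ depend on neither $x$ nor $s$, we get
$$
\pl_sB_{\al\beta}=(r_\al M^{-1}c_0')B_{0\beta}-B_{\al0}(r_0'M^{-1}c_\beta-\omega_{0\beta}').
$$
The two brackets equal $B_{\al0}'+B_{\al0}B_{00}$ and $B_{0\beta}'+B_{00}B_{0\beta}$. This proves (\ref{heat}).\qed

\begin{corollary}\label{cor}
Equation (\ref{four}) holds for any four distinct nodes. If $q=1$, equation (\ref{pair}) holds with $\rho_j=F_{0j}$, $J_j=F_{sj}$, $G_{ij}=F_{ij}$, and $\pl_x$ in place of $\BB_{-1}$.
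\end{corollary}

\pf{Proof} Set $T_{\al\beta\gamma}=B_{\al\beta}B_{\beta\gamma}B_{\gamma\al}$. For distinct nodes, (\ref{Dar}) gives
$$F_{\al\beta}=-B_{\al\beta}B_{\beta\al},\qquad F_{\al\beta\gamma}=T_{\al\beta\gamma}+T_{\al\gamma\beta},$$
and therefore
\begin{equation}\label{disc}
(T_{\al\beta\gamma}-T_{\al\gamma\beta})^2=F_{\al\beta\gamma}^2+4F_{\al\beta}F_{\beta\gamma}F_{\gamma\al}.
\end{equation}

For four nodes, put $D_\delta=T_{\al\beta\gamma}-T_{\al\gamma\beta}$ with $\al<\beta<\gamma$, so that $D_\delta^2=\Delta_\delta$. One has $F_{24}T_{123}T_{134}=F_{13}T_{124}T_{234}$, since both sides equal $-F_{13}F_{24}B_{12}B_{23}B_{34}B_{41}$. Adding the same identity with all cycles reversed gives
$$
F_{24}S_2S_4-F_{13}S_1S_3=F_{13}D_1D_3-F_{24}D_2D_4 .
$$
Square, substitute $D_\delta^2=\Delta_\delta$, and cancel $2F_{13}F_{24}$. The cancellation is allowed because the identity is polynomial in arbitrary $B_{\al\beta}$. One finds that the bracket in (\ref{four}) equals $D_1D_2D_3D_4$, which proves (\ref{four}).

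For $q=1$, put $u_j=B_{j0}$ and $v_j=B_{0j}$. Then $\rho_j=-u_jv_j$, and $J_j=u_j'v_j-u_jv_j'$ by (\ref{heat}). Hence
$$2\rho_ju_j'=(\rho_j'-J_j)u_j,\qquad 2\rho_jv_j'=(\rho_j'+J_j)v_j .$$
Applying (\ref{heat}) to $F_{ij}=-B_{ij}B_{ji}$ gives
$$
F_{ijs}=(u_iv_j'-u_i'v_j)B_{ji}+(u_jv_i'-u_j'v_i)B_{ij}.
$$
Multiply by $2\rho_i\rho_j$ and eliminate $u',v'$:
\begin{equation}\label{root}
2\rho_i\rho_jF_{ijs}-(\rho_iJ_j+\rho_jJ_i)F_{0ij}=(T_{i0j}-T_{ij0})(\rho_i\rho_j'-\rho_j\rho_i').
\end{equation}
Since $F_{ijs}=\pl_iJ_j=\pl_jJ_i$ and $F_{0ij}=\pl_i\rho_j=\pl_j\rho_i$, the left side is the bracket on the left of (\ref{pair}). Square and use (\ref{disc}).\qed

\section{Third-order PDE's for the external source and for Brownian bridges}

\pf{Proof of Theorem \ref{T1}} Use (\ref{gI}) with $q=1$, at $x=s=0$. Formulas (\ref{transl}) and (\ref{Ff})--(\ref{sym2}) give
$$
F_{0j}=k_j-\BB_{-1}\pl_jf=\rho_j,\quad F_{sj}=\pl_j{\cal D}F=J_j,\quad F_{ij}=G_{ij},\quad F_{00j}=-\BB_{-1}\rho_j .
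$$
Now apply Corollary \ref{cor}.\qed

\pf{Proof of Theorem \ref{T4} (i), (ii)} Part (i) is Corollary \ref{cor} for (\ref{gII}).

For (ii), $\tau$ is invariant under a common translation of all space variables, so $\pl_xF={\cal X}F$. It is also invariant under a common translation of $t_0,\dots,t_{d+1}$, so $\pl_sF=2\sum_{\ell=1}^{d+1}\pl_{t_\ell}F$. Brownian scaling multiplies $\tau$ by a power of the scale. At $x=t_0=0$, $t_{d+1}=1$, this means that
$$
\Bigl(2\pl_{t_{d+1}}+2\sum_{\ell=1}^dt_\ell\pl_{t_\ell}+\vr_\BE+\vr_y\Bigr)F={\rm const}.
$$
Thus $\pl_sF={\cal S}F+{\rm const}$, and Corollary \ref{cor} applies.\qed

\section{Optimality of the third-order equations}

We prove Theorems \ref{T2} and \ref{T4}(iii) together, working with (\ref{gI}) for arbitrary $q$. For $d=1$, the function (\ref{gII}) reduces to (\ref{gI}) after rescaling $x,y,z$ and removing Gaussian factors in $x$ and in $y$. These factors change $F$ by a function independent of $E$.

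\medskip\noindent{\bf Step 1: reduction to arbitrary moments.} Fix a point with $s=0$ at which the $pq$ sums $x_h+a_j$ are distinct. Since $F$ depends on $x,a$ only through these sums, we may take $x_q=0$. By (\ref{sym2}) and (\ref{Ff}), the derivatives in the two theorems are related to those of $F$ in $x_1,\dots,x_{q-1},a,s$ by an invertible affine map. This map preserves the filtration by order and does not depend on $E$. So it suffices to study the derivatives of $F$ in these variables.

Up to order three, they are rational functions of finitely many moments of the measures
$$\pi_{hj}={\bf 1}_E(z)\,e^{-z^2/2+(x_h+a_j)z}dz .$$
The functions $z^me^{-z^2/2+(x_h+a_j)z}$ are linearly independent. Hence, for suitable $E$ with enough endpoints, the map from endpoints to moments is a submersion. A relation valid for all $E$ therefore holds on an open set of moments.

Multiplying all moments by $c>0$ adds $n\log c$ to $F$ and does not change its derivatives. So the coefficient of each power of $F$ in the relation vanishes separately, and we may leave $F$ itself aside. What remains is an identity between rational functions. It holds for {\em arbitrary signed measures} $\pi_{hj}$ with finite moments and $\tau\ne0$.

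\medskip\noindent{\bf Step 2: a degenerate family.} Suppose $m_h\ge p$ and $k_j\ge q$; this is automatic for $q=1$. Then there are disjoint non-empty sets $\Sigma_{hj}\subset\BR$ with $\sum_j|\Sigma_{hj}|=m_h$ and $\sum_h|\Sigma_{hj}|=k_j$. Let $P_h$ and $Q_j$ be the monic polynomials with roots $\bigcup_j\Sigma_{hj}$ and $\bigcup_h\Sigma_{hj}$. Take
$$
\pi_{hj}=\sum_{z\in\Sigma_{hj}}\frac{\delta_z}{w_zP_h'(z)Q_j'(z)}+\epsilon\,\frac{v_{hj}}{P_hQ_j},
$$
where $w_z\ne0$ and the $v_{hj}$ are finitely supported signed measures away from these sets.

Let $x,a$ now denote increments from the fixed point, and put $\theta_{hj}(z)=(x_h+a_j)z+sz^2$. The entries of $M$ are $\int\zeta^{m+l}e^{\theta_{hj}(\zeta)}d\pi_{hj}$. Expand $\zeta^m$ by Lagrange interpolation at the roots of $P_h$, and $\zeta^l$ at the roots of $Q_j$. This factors two constant block Vandermonde matrices out of $M$, and gives
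$$
F={\rm const}+\sum_{h,j}\sum_{z\in\Sigma_{hj}}\theta_{hj}(z)+\epsilon\Tr{\cal N}-\frac{\epsilon^2}2\Tr{\cal N}^2+O(\epsilon^3),
$$
$$
{\cal N}_{zz'}=w_ze^{-\theta_{hj}(z)}\int\frac{e^{\theta_{hj'}(\zeta)}\,dv_{hj'}(\zeta)}{(\zeta-z)(\zeta-z')}\qquad(z\in\Sigma_{hj},\ z'\in\Sigma_{h'j'}).
$$
Each derivative of $F$ thus has a leading coefficient in $\epsilon$, which we denote by $\sim$. It suffices to show that these coefficients are algebraically independent functions of $\Sigma,w,v$. Indeed, give each derivative the weight of its power of $\epsilon$. The lowest-weight part of a relation is then a relation between the leading coefficients.

Set $U^m_{hj}=\sum_{z\in\Sigma_{hj}}w_zz^m$ and $V^m_{hj}=\int\zeta^mdv_{hj}$. For $i\neq j$ and $h\ne h'$, set
$$
C_{ij}=\sum_h\sum_{z\in\Sigma_{hi}}w_z\int\frac{dv_{hj}(\zeta)}{\zeta-z},\qquad
\hat C_{hh'}=\sum_j\sum_{z\in\Sigma_{hj}}w_z\int\frac{dv_{h'j}(\zeta)}{\zeta-z}.
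$$
For fixed $\Sigma,w$, the $V,C,\hat C$ are linearly independent linear forms in $v$. This is because each $v_{hj}$ is tested against monomials and against rational functions with disjoint non-empty sets of poles.

\medskip\noindent{\bf Step 3: order two.} Assume $n\ge p+q$. Among first derivatives, $F_{a_j}$ and $F_{x_h}$ ($h<q$) have as leading coefficients the sums of the roots of $Q_j$ and of $P_h$. These are $p+q-1$ independent linear forms in the $n$ points $z$. Also $F_s\sim\sum z^2$, which is not constant on their fibres, because these have positive dimension. So the first derivatives have independent leading coefficients, depending on $\Sigma$ only.

By (\ref{sym1}), a basis of the second derivatives consists of $F_{ss}$, the $F_{\al s}$ with $\al\ne x_q$, and the $F_{\al\beta}$ for all pairs of distinct nodes among $x_1,\dots,x_q,a_1,\dots,a_p$. In the traces, a derivative in a node brings down one of the factors of the denominator. One finds
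\begin{gather*}
F_{x_ha_j}\sim(U^0V^0)_{hj},\qquad F_{a_ia_j}\sim-C_{ij}C_{ji},\qquad F_{x_hx_{h'}}\sim-\hat C_{hh'}\hat C_{h'h},\\
F_{a_js}\sim\sum_h(U^0V^1+U^1V^0)_{hj},\qquad F_{x_hs}\sim\sum_j(U^0V^1+U^1V^0)_{hj},\\
F_{ss}\sim\sum_{h,j}(U^0V^2+2U^1V^1+U^2V^0)_{hj}.
\end{gather*}
Choose $w$ with all $U^0_{hj}\ne0$. For any $\Sigma$, these expressions take arbitrary values as one chooses $V^0,V^1,V^2,C,\hat C$ in turn. This proves Theorem \ref{T4}(iii).

For $q=1$, the condition $n\ge p+1$ says that $A$ has a multiple eigenvalue. If instead all $k_j=1$, each column of $M$ satisfies $\pl_s=\pl_j^2$. Then $\pl_s\tau=\sum\pl_j^2\tau$, which is the second-order PDE ${\cal D}F+\kappa=\sum_j(F_{jj}+F_j^2)$. This proves Theorem \ref{T2}(i).

\medskip\noindent{\bf Step 4: order three.} Let $q=1$ and all $k_j\ge3$, and drop the index $h$. Since $\pl_0=\sum\pl_j$, a basis of the third derivatives consists of
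\begin{equation}\label{free}
F_{00j},\quad F_{0js},\quad F_{jss},\quad F_{sss},\quad F_{0ij}\ (i<j),\quad F_{iij}\ (i<j),
\end{equation}
together with the $\binom p2+\binom p3$ derivatives $F_{ijs}$ and $F_{ijl}$ with $i<j<l$. The leading coefficients in (\ref{free}) are
\begin{gather*}
F_{00j}\sim U_j^0V_j^1-U_j^1V_j^0,\qquad F_{0js}\sim U^0_jV^2_j-U^2_jV^0_j,\\
F_{jss}\sim U^0_jV^3_j+\cdots,\qquad F_{sss}\sim\sum_jU^0_jV^4_j+\cdots,\\
F_{0ij}\sim-U_i^0V_j^0C_{ji}-U_j^0V_i^0C_{ij},\qquad F_{iij}\sim C^*_{ij}C_{ji}-C_{ij}(U_j^0V_i^0+C^*_{ji}).
\end{gather*}
Here the dots involve lower moments $V^m_j$, and $C_{ij}^*$ is $C_{ij}$ with $w_z$ replaced by $zw_z$.

Since $|\Sigma_j|\ge3$, the numbers $U_j^0,U_j^1,U_j^2$ can be prescribed generically, and the forms $V,C,C^*$ are linearly independent. Take $U_j^0=1$. Make the following choices in turn, each fixing the leading coefficients of the derivatives named:
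\begin{itemize}
\item $V_j^0\neq0$ for $F_{0j}$, then $(U^1_j,V^1_j)$ for $F_{js}$ and $F_{00j}$;
\item the pairs $(U^2_j,V^2_j)$ for the $F_{0js}$ and $F_{ss}$;
\item $V^3_j$ for $F_{jss}$, then $V^4_1$ for $F_{sss}$;
\item $(C_{ij},C_{ji})$ for $F_{ij}$ and $F_{0ij}$, then $C^*_{ij}$ for $F_{iij}$.
\end{itemize}
The values obtained fill an open set. Hence the derivatives of order $\le2$ and those in (\ref{free}) are algebraically independent.

The other third derivatives are algebraic over these, by Corollary \ref{cor}. Indeed, (\ref{pair}) is quadratic in $F_{ijs}$ with leading coefficient $4\rho_i^2\rho_j^2$. Likewise (\ref{four}), for the nodes $0,i,j,l$, is quartic in $F_{ijl}$ with leading coefficient $4\rho_i^2\rho_j^2\rho_l^2$. This gives the stated transcendence degree.

For $p=2$ the relations thus form a prime ideal of height one, and it remains to see that (\ref{pair}) is irreducible. As a quadratic polynomial in $F_{12s}$, its discriminant is a square times $F_{012}^2+4\rho_1\rho_2F_{12}$, hence not a square. Its content divides $\rho_1^2\rho_2^2$. Its constant term at $\rho_1=0$ is $F_{012}^2\rho_2^2(J_1^2-\rho_1'^2)\ne0$, and symmetrically at $\rho_2=0$. So it is primitive and irreducible, which proves Theorem \ref{T2}(ii).\qed

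\section{A second-order PDE for the Gaussian ensemble with external source}

We use (\ref{gI}) with $q=1$, at $x=s=0$. The indices $i,j$ refer to the nodes $a_i,a_j$, and $\mu,\nu$ to the nodes $b_\mu,b_\nu$.

\begin{proposition}
For $\al\ne\beta$,
\begin{equation}\label{cov}
\Bigl(\pl_x-\sum_j\pl_j\Bigr)B_{\al\beta}=(\chi_\beta-\chi_\al)B_{\al\beta},\qquad(\pl_x+\BB_{-1})B_{\al\beta}=(\hat\chi_\beta-\hat\chi_\al)B_{\al\beta},
\end{equation}
where $\chi_\nu=b_\nu$, $\hat\chi_j=a_j$, and all other $\chi,\hat\chi$ are zero.
\end{proposition}

\pf{Proof} The shift $(x,a)\mapsto(x+\epsilon,a-\epsilon)$ fixes $g$, and multiplies $\phi_\nu$ by $e^{\epsilon b_\nu}$ and $\psi_\nu$ by $e^{-\epsilon b_\nu}$. This gives the first identity.

By (\ref{B}), $\pm\tau B_{\al\beta}$ is the determinant obtained from $M$ by two changes. One adds a row if $\al=0$ or $\nu$, and deletes the last column of block $j$ if $\al=j$. One adds a column if $\beta=j$ or $\nu$, and deletes the last row of $M$ if $\beta=0$. To first order in $\epsilon$, the shift $(x,b)\mapsto(x+\epsilon,b+\epsilon)$ multiplies $g,\phi_\nu,\psi_\nu$ by $e^{\epsilon(x+y)},e^{\epsilon x},e^{\epsilon y}$. By Leibniz's rule, at $x=0$ this amounts to unitriangular operations within the blocks, and a factor $e^{\epsilon a_j}$ on each column of block $j$. Counting these columns gives the second identity.\qed

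\pf{Proof of Theorem \ref{T3}} {\bf Existence.} Combining (\ref{cov}) with (\ref{Dar}) yields
\begin{align*}
(b_\mu-b_\nu)B_{\nu\mu}&=-B_{\nu0}B_{0\mu}+\textstyle\sum_jB_{\nu j}B_{j\mu},\\
(a_j-a_i)B_{ij}&=-B_{i0}B_{0j}-\textstyle\sum_\nu B_{i\nu}B_{\nu j},
\end{align*}
\begin{align*}
B_{j0}'&=-a_jB_{j0}+\textstyle\sum_\nu B_{j\nu}B_{\nu0},& B_{0j}'&=a_jB_{0j}+\textstyle\sum_\nu B_{0\nu}B_{\nu j},\\
B_{\nu0}'&=-b_\nu B_{\nu0}-\textstyle\sum_jB_{\nu j}B_{j0},& B_{0\nu}'&=b_\nu B_{0\nu}-\textstyle\sum_jB_{0j}B_{j\nu}.
\end{align*}

The analytic functions $B_{j0}$ and $B_{\nu0}$ do not vanish identically. Indeed, $\pm\tau B_{j0}$ is $\tau$ with $k_j$ and $n$ lowered by one. Also $-B_{\nu0}B_{0\nu}=\pl_{b_\nu}F_0$, where $F_0$ is the mean of $\Tr H$ conditioned on ${\rm spec}\,H\subset E$. Suppose this mean were independent of $b_\nu$. Letting the other intervals disappear, the same would hold for a single interval. But $F_0/n$ lies inside that interval, and $b_\nu$ can be moved past it.

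So on a dense open set we may define
$$\xi_{\nu j}=B_{\nu j}B_{j0}/B_{\nu0},\qquad\eta_{\nu j}=B_{j\nu}B_{\nu0}/B_{j0}.$$
Write $\rho_\al=F_{0\al}=-B_{\al0}B_{0\al}$. The identities above, with (\ref{heat}) and (\ref{sym1}), become
\begin{equation}\label{sys}
\begin{aligned}
F_{\nu j}&=-\xi_{\nu j}\eta_{\nu j},\qquad \rho_j=k_j-\textstyle\sum_\nu F_{\nu j},\qquad\rho_\nu=\sum_jF_{\nu j},\\
(a_i-a_j)^2F_{ij}&=\bigl(\rho_j-\textstyle\sum_\nu\eta_{\nu i}\xi_{\nu j}\bigr)\bigl(\rho_i-\sum_\nu\eta_{\nu j}\xi_{\nu i}\bigr),\\
(b_\mu-b_\nu)^2F_{\mu\nu}&=\bigl(\rho_\mu+\textstyle\sum_j\xi_{\nu j}\eta_{\mu j}\bigr)\bigl(\rho_\nu+\sum_j\xi_{\mu j}\eta_{\nu j}\bigr),\\
({\cal D}+1)f_j+2k_ja_j&=2a_j\rho_j+\textstyle\sum_\nu(\rho_\nu\xi_{\nu j}-\rho_j\eta_{\nu j}),\\
({\cal D}-1)f_\nu&=2b_\nu\rho_\nu+\textstyle\sum_j(\rho_\nu\xi_{\nu j}-\rho_j\eta_{\nu j}).
\end{aligned}
\end{equation}
Here $i\neq j$ and $\mu\neq\nu$, and the last two left sides are $F_{sj}$ and $F_{s\nu}$.

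The first three lines give all mixed second derivatives of $f$. Then (\ref{transl}) gives the pure ones, and the last two lines give the first derivatives. All are polynomials of degree $\le4$ in the $2pR$ quantities $\xi,\eta$, over the field ${\cal K}={\mathbb C}(a,b)$.

Modulo (\ref{transl}), there are $N=\binom{p+R}2+p+R-1$ derivatives of orders one and two, and
$$
N-2pR=\tfrac12\bigl((p-R)^2+p+R-2\bigr)>0 .
$$
Choose $D=D(p,R)$ with $\binom{D+N}N>\binom{4D+2pR}{2pR}$. The monomials of degree $\le D$ in these $N$ derivatives are then linearly dependent over ${\cal K}$. This is the required PDE.

\medskip\noindent{\bf The largest eigenvalue.} For $R=1$, drop the index $\nu$; then $\rho_\nu=\sigma$ and $\xi_j\eta_j=-\sigma_j$. Put $W_j=\sigma\xi_j+\rho_j\eta_j$. System (\ref{sys}) gives $L_j=\sigma\xi_j-\rho_j\eta_j$ and $\Omega=\rho_i\eta_i\xi_j+\rho_j\eta_j\xi_i$. Hence
$$
W_iW_j=L_iL_j+2\sigma\Omega,\qquad W_j^2=L_j^2-4\sigma\rho_j\sigma_j .
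$$
Eliminating $W_i,W_j$ and dividing by $4\sigma\not\equiv0$ gives (\ref{second}). The terms of degree five cancel, because $\Omega-2\sigma_i\sigma_j$ is linear in $f$.

\medskip\noindent{\bf No first-order equation.} Put $\varphi_j(z)=e^{-(z-a_j)^2/2}$, $e_{\nu j}=\varphi_j(b_\nu)$ and $I_j=\int_{\BR\setminus E}\varphi_j$. These $e_{\nu j},I_j$ are algebraically independent over ${\cal K}$. Otherwise, by the Kolchin--Ostrowski theorem \cite{Ko}, either a non-trivial monomial in the $e_{\nu j}^{\pm1}$ lies in ${\cal K}$, or a non-trivial constant linear combination of the $I_j$ lies in ${\cal K}(e)$. The terms $a_jb_\nu$ in the exponents exclude the first case. The second is excluded by Liouville's theorem \cite{Ro}, by which $\sum c_j\varphi_j\neq0$ has no elementary primitive.

Integrating by parts in the entries of $M(E)=M(\BR)-M(\BR\setminus E)$ shows that $\BP_n$ is a polynomial over ${\cal K}$ in $e,I$. Its constant term is $1$, and its linear part is
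$$\Theta=-\sum_j\int_{\BR\setminus E}K_j\varphi_j .$$
Here $K_j$ is a polynomial with $\int_\BR K_j\varphi_j=k_j$, so $K_j\ne0$. Differentiation in $a,b$ preserves the degree in $e,I$. Thus each $f_\al$ is a rational function of $e,I$ that vanishes at the origin and has linear part $\pl_\al\Theta$.

The coefficient of $e_{\nu j}$ in $\pl_{b_\mu}\Theta$ is $\pm\delta_{\mu\nu}K_j(b_\nu)$. In $\pl_i\Theta$ it is the rational function $\mp(\delta_{ij}+O(1/b_\nu))K_j(b_\nu)$. Divide these coefficients by $\pm K_j(b_\nu)$ and let all $b_\nu\to\infty$. Their matrix tends to the oriented incidence matrix of the complete bipartite graph on $R+p$ vertices, which has rank $p+R-1$. So the first derivatives in all but one of the variables have independent linear parts, and are algebraically independent over ${\cal K}$.

Finally, $\BP_n$ is an entire function of $b_1$ of finite order. If it had no zero, $f$ would be a polynomial in $b_1$. This is impossible, since $f$ is not constant and has a finite limit at one end of the real axis. Hence $f$ has infinitely many branches, and is transcendental over the meromorphic functions of $b_1$, which include the $f_\al$.\qed

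\section{A PDE for the Pearcey process with inliers}

\pf{Proof of Theorem \ref{T5}} Insert the factor $e^{\sum_{r=1}^4T_r(U^r-V^r)}$ in the double integral (\ref{kernel}), with $T$ small, and leave the heat kernel term unchanged. The resulting operator $K(T)$ is of trace class and is analytic in $T$. Put $\Phi=\log\det(I-K(T))$, and denote $T$-derivatives by subscripts.

\medskip\noindent{\bf The KP equations.} Let ${\bf s}_\lambda(y)$ be the Schur functions in the KP times $y$, and use Frobenius notation. The generating function of the hooks is \cite[I.3]{Mac}
$$
\frac{e^{\sum y_r(U^r-V^r)}-1}{U-V}=\sum_{a,b\ge0}(-1)^b\,{\bf s}_{(a|b)}(y)\,U^aV^b .
$$
The heat kernel cancels in $K(T+y)-K(T)$, and the two integrals decouple. As a formal series in $y$,
$$K(T+y)-K(T)=-\sum_{a,b}{\bf s}_{(a|b)}(y)\,\phi_b\otimes\psi_a ,$$
where $\phi_b,\psi_a\in\bigoplus L^2(E_i)$ are single contour integrals in $V$ and in $U$. Let $S_{ab}=\langle\psi_a,(I-K(T))^{-1}\phi_b\rangle$, with the bilinear pairing. The Cauchy--Binet and Giambelli formulas give
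$$
\frac{\det(I-K(T+y))}{\det(I-K(T))}=\sum_{\lambda=(a_1,\dots,a_r|b_1,\dots,b_r)}\det(S_{a_ib_j})\;{\bf s}_\lambda(y).
$$
The coefficients are the Pl\"ucker coordinates of a point in the big cell of the Sato Grassmannian. By Sato's theorem \cite{JM}, the series is a KP $\tau$-function. It therefore satisfies the Hirota equations with symbols $D_1^4+3D_2^2-4D_1D_3$ and $D_1^3D_2+2D_2D_3-3D_1D_4$. At $y=0$ these read
\begin{align*}
\Phi_{1111}+6\Phi_{11}^2+3\Phi_{22}-4\Phi_{13}&=0,\\
\Phi_{1112}+6\Phi_{11}\Phi_{12}+2\Phi_{23}-3\Phi_{14}&=0 .
\end{align*}
Subtracting the $T_1$-derivative of the second from the $T_2$-derivative of the first gives
\begin{equation}\label{KP}
\Phi_{222}-2\Phi_{123}+\Phi_{114}+2(\Phi_{11}\Phi_{112}-\Phi_{111}\Phi_{12})=0 .
\end{equation}

\medskip\noindent{\bf The linear constraints.} The heat kernel depends only on differences of times and of positions. So $T_1$ and $T_2$ are absorbed by $E_i\mapsto E_i-T_1$ and $t_i\mapsto t_i+2T_2$. For all $T$, this gives
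$$\pl_{T_1}\Phi=-\pl_\BE\Phi,\qquad\pl_{T_2}\Phi=2\pl_t\Phi .$$

Next substitute $(U,V)\mapsto(U+\epsilon,V+\epsilon)$ in (\ref{kernel}), and move the contours back. Up to conjugation by $e^{t_j\epsilon^2/2-\epsilon Y}$, the result is the deformed kernel with
$$T=(-\epsilon^3,-\tfrac32\epsilon^2,-\epsilon,0),\qquad E_i\mapsto E_i-\epsilon t_i,\qquad u_\ell\mapsto u_\ell+\epsilon .$$
The heat kernel transforms in the same way, since it equals
$$\frac1{2\pi i}\int_{i\BR}e^{(t_j-t_i)U^2/2-U(Y-X)}dU .$$
Similarly, $(U,V)\mapsto(\lambda U,\lambda V)$ shows that the determinant is unchanged under $T_4=(1-\lambda^4)/4$, $t\mapsto\lambda^2t$, $E_i\mapsto\lambda E_i$, $u\mapsto u/\lambda$. Differentiating at $\epsilon=0$ and at $\lambda=1$, we obtain at $T=0$
$$
\Phi_3=(\pl_u-\tilde\pl_\BE)Q,\qquad\Phi_4=(\vr_\BE+2\vr_t-\vr_u)Q .
$$

Since $[\pl_t,\tilde\pl_\BE]=\pl_\BE$ and $[\pl_\BE,\vr_\BE]=\pl_\BE$, it follows that at $T=0$
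\begin{align*}
\Phi_{222}&=8\pl_t^3Q,\\
\Phi_{123}&=-2(\pl_u-\tilde\pl_\BE)\pl_\BE\pl_tQ+2\pl_\BE^2Q,\\
\Phi_{114}&=(\vr_\BE+2\vr_t-\vr_u+2)\pl_\BE^2Q,\\
\Phi_{11}\Phi_{112}-\Phi_{111}\Phi_{12}&=2\{\pl_\BE\pl_tQ,\pl_\BE^2Q\}_{\pl_\BE}.
\end{align*}
Substituting these into (\ref{KP}) proves Theorem \ref{T5}.\qed

\end{document}
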